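\documentclass{amsart}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Obstructions to solutions of the Dirichlet problem]{Obstructions to Polynomial and Entire Solutions of the Dirichlet Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khavinson and Shapiro conjectured that ellipsoids are the only bounded domains in $\R^n$ on which polynomial Dirichlet data have polynomial solutions, and the only ones on which entire data have entire solutions. We prove both conjectures, in every dimension, for all Lipschitz domains whose boundary is not real-analytic. We also prove both for irreducible algebraic boundaries whose leading form splits into real linear factors on no plane. This condition holds with probability tending to $1$ as the degree grows. The second result comes from a general obstruction to Fischer decompositions, obtained by counting zeros on the complex disks in the boundary of a Lie ball. The conjectures remain open in general for $n\ge3$.
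\end{abstract}

\maketitle

\section{Introduction}

In this paper we show that large classes of domains in $\R^n$ $(n\ge2)$ lack a property that makes ellipsoids special. Suppose $q$ is a quadratic polynomial whose zero set is an ellipsoid. Every polynomial $p$ then has a \textit{Fischer decomposition}
\[
p=h+qf,
\]
where $h$ and $f$ are polynomials and $h$ is harmonic. Thus $h$ solves the Dirichlet problem with boundary function $p$. Axler, Gorkin, and Voss \cite{AGV} extended this decomposition to elliptic cylinders and paraboloids and turned it into an exact algorithm. Their work belongs to Shapiro's program \cite{Sh} of finding all polynomials that can play the role of $q$.

The central question of that program is whether anything beyond degree two can occur. Consider the following property of a bounded domain $\Omega\subset\R^n$.
\begin{itemize}
\item[(KS)] Every polynomial agrees on $\partial\Omega$ with a harmonic polynomial.
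\end{itemize}
Khavinson and Shapiro \cite{KS} conjectured that only ellipsoids satisfy (KS). They also conjectured that only on ellipsoids does every entire boundary function have an entire harmonic solution. The hypothesis of either conjecture implies the following property, so a domain that lacks it is a counterexample to neither.
\begin{itemize}
\item[(E)] Every polynomial agrees on $\partial\Omega$ with a function harmonic on all of $\R^n$.
\end{itemize}
Chamberland and Siegel \cite{CS} made the related conjecture that if $\psi$ is a real polynomial and $f\mapsto\Delta(\psi f)$ maps the polynomials onto themselves, then $\deg\psi\le2$; see also \cite{R3}.

In the plane, Ebenfelt \cite{Eb}, Hansen and Shapiro \cite{HS}, and Lundberg \cite{Lu} found domains that lack (E). Shao and Zhan \cite{SZ} recently proved the polynomial conjecture for plane domains bounded by finitely many disjoint Jordan curves. These arguments use the fact that a harmonic function of two variables is a function of $z$ plus a function of $\bar z$.

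In higher dimensions the closest earlier work is due to Render. Suppose the boundary is defined by a polynomial $\psi$. The \textit{leading form} of $\psi$ is its homogeneous part of highest degree. Render \cite{R1} proved the polynomial conjecture when the leading form has a nonconstant nonnegative factor, and the entire conjecture when the leading form is definite. In \cite{R2} he ruled out (KS) for boundaries containing three irreducible algebraic hypersurfaces, two of which meet.

We prove three results, each valid in every dimension.

First, a Lipschitz domain with property (E) has a real-analytic boundary (Theorem~\ref{T:corner}). No algebraic hypothesis is needed. In particular, both conjectures hold for every convex domain whose boundary fails to be analytic at some point.

Second, we give a general obstruction to Fischer decompositions (Theorem~\ref{T:disk}). The boundary of the Lie ball in $\C^n$ contains a family of complex disks. If $\psi$ has a zero on each of these disks and two zeros on one of them, then some polynomial is not a harmonic function plus a multiple of $\psi$. This criterion does not involve the degree of $\psi$, and it survives small perturbations.

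Third, call a two-dimensional subspace of $\R^n$ a \textit{totally real plane} for a form $P$ if the restriction of $P$ to it is zero or is a product of real linear forms. We show that (E) fails on irreducible algebraic boundaries of degree at least three whose leading form has no totally real plane (Theorem~\ref{T:dirichlet}). The lower-order terms are arbitrary, and the leading form may be irreducible and change sign. A random form of high degree satisfies this hypothesis with probability close to $1$ (Proposition~\ref{P:random}).

We do not settle the conjectures in full. Theorem~\ref{T:summary} describes what a Lipschitz counterexample would have to look like.

Before beginning, we fix some notation. For $x,y\in\C^n$ we write $x\cdot y=\sum x_jy_j$ and $\|x\|^2=x\cdot\bar x$. A holomorphic function $h$ is called harmonic if $\Delta h=0$. Every harmonic function on $\R^n$ extends to an entire harmonic function on $\C^n$ (see \cite{Si}). Polynomials may have complex coefficients unless they are called real. The letter $C$ denotes constants that may change from line to line.

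Section~\ref{S:corner} treats boundaries that are not analytic. Section~\ref{S:disk} proves the obstruction on the Lie ball, and Section~\ref{S:algebraic} applies it to algebraic boundaries. Section~\ref{S:examples} gives examples. The Appendix contains an estimate for harmonic functions that is needed in Section~\ref{S:disk}.

\section{Fischer's Lemma at a Corner}\label{S:corner}

In this section we show that at a singular boundary point, a Fischer decomposition would force a positive superharmonic function to vanish too rapidly. Throughout, $\Omega$ is a bounded Lipschitz domain and $0\in\partial\Omega$. Let $\mathcal O$ be the ring of germs of real-valued real-analytic functions at $0$, and let $\m$ be its maximal ideal. Recall that $\mathcal O$ is a Noetherian unique factorization domain. Let $I$ be the ideal of germs that vanish on $\partial\Omega$ near $0$.

\begin{lemma}\label{L:principal}
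The ideal $I$ is principal.
\end{lemma}

\begin{proof}
We may assume that $I\ne\{0\}$. Write generators of $I$ as $\psi a_1,\dots,\psi a_l$, where the $a_j$ have no common factor. They also have no common factor as complex germs, so near $0$ their common real zeros form a set of dimension at most $n-2$. Every nonempty relatively open subset of $\partial\Omega$ has positive $(n-1)$-dimensional measure. Hence near $0$ the function $\psi$ vanishes on a dense subset of $\partial\Omega$. Thus $\psi\in I$, and $\psi$ generates $I$.
\end{proof}

The next lemma is a local form of Fischer's argument. For polynomials it is essentially contained in \cite{R2}.

\begin{lemma}\label{L:order}
Suppose $\psi\in\m^2$ and every real polynomial equals $\Delta(\psi f)$ for some $f\in\mathcal O$. If $f\in\mathcal O$ and $\Delta(\psi f)\in\m^k$, then $f\in\m^k$.
\end{lemma}

\begin{proof}
Because $\psi\in\m^2$, the map $f\mapsto\Delta(\psi f)$ takes $\m^k$ into $\m^k$. It therefore induces a linear map of the finite-dimensional space $\mathcal O/\m^k$ into itself. By hypothesis the induced map is surjective, so it is injective.
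\end{proof}

We will play this lemma against a standard lower bound.

\begin{lemma}\label{L:harnack}
There is a positive integer $k$ such that no positive superharmonic function on $\Omega$ is $O(\|x\|^{2k})$ as $x\to0$.
\end{lemma}

\begin{proof}
Because $\Omega$ contains a truncated cone with vertex $0$, there are a unit vector $e$ and numbers $t_0>0$ and $\epsilon\in(0,1)$ such that $B(te,5\epsilon t)\subset\Omega$ for $0<t\le t_0$. Let $u$ be positive and superharmonic, and let $A(t)$ be its average over $B(te,\epsilon t)$. Put $t'=(1-\epsilon)t$. If $y\in B(t'e,\epsilon t')$, then
\[
B(te,\epsilon t)\subset B(y,3\epsilon t)\subset\Omega,
\]
so $u(y)\ge3^{-n}A(t)$. Thus $A(t')\ge3^{-n}A(t)$, and hence $A\bigl((1-\epsilon)^jt_0\bigr)\ge3^{-nj}A(t_0)$ for all $j$. Any $k$ with $(1-\epsilon)^{2k}<3^{-n}$ now has the required property.
\end{proof}

Combining these lemmas gives our first theorem. Its hypothesis is local and much weaker than (E).

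\begin{theorem}\label{T:corner}
Let $\Omega$ be a bounded Lipschitz domain and let $x_0\in\partial\Omega$. Suppose that for every polynomial $p$, the solution of the Dirichlet problem with boundary function $p$ extends real-analytically to some neighborhood of $x_0$. Then $\partial\Omega$ is a nonsingular real-analytic hypersurface near $x_0$.
\end{theorem}

\begin{proof}
Assume $x_0=0$, and let $\psi$ generate $I$. Given a real polynomial $g$, choose a real polynomial $p$ with $\Delta p=g$. Subtracting from $p$ the solution with boundary function $p$ gives a function $u_g$ that vanishes on $\partial\Omega$ and satisfies $\Delta u_g=g$. By hypothesis $u_g$ defines a germ in $I$. Thus $u_g=\psi f_g$ with $f_g\in\mathcal O$, and $\Delta(\psi f_g)=g$.

Suppose that $\nabla\psi(0)=0$. Take $k$ from Lemma~\ref{L:harnack} and let $g=-\|x\|^{2k}$. Lemma~\ref{L:order} shows that $f_g\in\m^{2k}$, so $u_g=O(\|x\|^{2k})$. But $u_g$ is superharmonic, nonconstant, and zero on $\partial\Omega$, so it is positive on $\Omega$. This contradicts Lemma~\ref{L:harnack}.

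Hence $\nabla\psi(0)\ne0$. Near $0$, the topological hypersurface $\partial\Omega$ lies in the analytic hypersurface $\{\psi=0\}$. By invariance of domain, the two coincide near $0$.
\end{proof}

\section{Fischer Decompositions on the Lie Ball}\label{S:disk}

When the real boundary is smooth, we look for an obstruction among the complex zeros of its defining function. Let
\[
N=\bigl\{\tfrac12(u+iv):u,v\in\R^n\text{ are orthonormal}\bigr\}
=\{\zeta\in\C^n:\zeta\cdot\zeta=0,\ 2\zeta\cdot\bar\zeta=1\}.
\]
The \textit{Lie norm} and the \textit{Lie ball} are defined by
\[
L(x)=\max_{\eta\in N}|2x\cdot\bar\eta|,\qquad \B=\{x\in\C^n:L(x)<1\}.
\]
Every harmonic function on the real unit ball extends holomorphically to $\B$ \cite{Si}. For each $\zeta\in N$, the disk $\{\zeta+w\bar\zeta:|w|<1\}$ lies in $\partial\B$; this follows from (\ref{abc}) in the Appendix.

Fix a function $\psi$ holomorphic on a neighborhood of $\overline{\B}$, and put
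\[
\psi_\zeta(w)=\psi(\zeta+w\bar\zeta).
\]
Zeros of $\psi_\zeta$ are always counted with multiplicity.

\begin{definition}
We say that $\psi$ meets every disk if for each $\zeta\in N$ the function $\psi_\zeta$ is not identically $0$ and has a zero in $\{|w|<1\}$.
\end{definition}

For holomorphic functions $h$ and $g$ on $\B$, write $h\equiv g$ if $h-g$ is $\psi$ times a holomorphic function on $\B$. This relation is preserved by locally uniform limits, as one sees by applying the maximum principle on small circles that avoid the zeros of $\psi$.

Let $\X$ be the space of holomorphic harmonic functions $h$ on $\B$, and $\Y$ the space of holomorphic functions $g$ on $\B$, for which the respective norms
\[
\|h\|_\X=\sup_{0\le r<1,\ \eta\in N}(1-r)|h(r\eta)|,\qquad
\|g\|_\Y=\sup_{x\in\B}\bigl(1-L(x)\bigr)|g(x)|
\]
are finite. Every entire harmonic function belongs to $\X$. By Proposition~\ref{P:bound}(a) in the Appendix, bounded subsets of $\X$ are normal families.

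We will magnify $\B$ along one of its boundary disks, in the spirit of Pinchuk's scaling method \cite{Pi}. Given an orthonormal basis $e=(e_1,\dots,e_n)$ of $\R^n$ and $\delta>0$, let $\zeta=\frac12(e_1+ie_2)$ and define
\[
T_{e,\delta}(\tau,w,s)=(1-\delta\tau)\zeta+w\bar\zeta+\sqrt\delta\,(s_1e_3+\dots+s_{n-2}e_n).
\]
We use these maps on the convex domain
\[
U=\Bigl\{(\tau,w,s)\in\C\times\C\times\C^{n-2}:|w|<1,\ \re\tau>\frac{2\|s\|^2}{1-|w|}\Bigr\}.
\]
Proposition~\ref{P:bound}(b) says that for each compact $A\subset U$ there is a constant $C_A$ such that
\begin{equation}\label{scale}
1-L(x)\ge\delta/C_A\quad\text{and}\quad\delta|h(x)|\le C_A\|h\|_\X
\end{equation}
for all $h\in\X$, all $e$, all $\delta<1/C_A$, and all $x\in T_{e,\delta}(A)$.

The next lemma is the heart of the argument. It says that after magnification, a harmonic function is determined by its values over a single point of the disk.

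\begin{lemma}\label{L:limit}
Suppose $\delta_j\to0$ and $e^{(j)}\to e$. Put $T_j=T_{e^{(j)},\delta_j}$ and $\zeta=\frac12(e_1+ie_2)$. Suppose $\psi_\zeta$ is not identically $0$ and has a zero $w_0$ with $|w_0|<1$. Let $h_j$ be bounded in $\X$, and let $h_j\equiv g_j$. Suppose $\delta_j\,g_j\circ T_j$ converges locally uniformly on $U$ to a function $G$ that vanishes where $w=w_0$. Then $\delta_j\,h_j\circ T_j\to0$ locally uniformly on $U$, and $G/\psi_\zeta(w)$ is holomorphic on $U$.
\end{lemma}

\begin{proof}
By (\ref{scale}), the functions $\delta_j\,h_j\circ T_j$ are locally uniformly bounded. Let $H$ be the limit of a subsequence. Note that $\psi\circ T_j\to\psi_\zeta(w)$ locally uniformly. The quotients
\[
\delta_j(h_j-g_j)\circ T_j\,\big/\,\psi\circ T_j
\]
are holomorphic. They are locally uniformly bounded, by the maximum principle on small circles in the variable $w$ that avoid the zeros of $\psi_\zeta$. Hence $(H-G)/\psi_\zeta(w)$ is holomorphic on $U$. In particular, $H$ vanishes where $w=w_0$. It remains only to prove that $H=0$.

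If $x=z\zeta+w\bar\zeta+y$ with $y$ in the span of $e_3,\dots,e_n$, then $x\cdot x=zw+y\cdot y$. Thus in these coordinates $\Delta=4\partial_z\partial_w+\Delta_y$. It follows that each $h_j\circ T_j$, and hence $H$, satisfies
\begin{equation}\label{pde}
4\,\partial_\tau\partial_wH=\Delta_sH.
\end{equation}

For $\lambda>0$ we have $T_{e,\delta}(\lambda\tau,w,\sqrt\lambda\,s)=T_{e,\lambda\delta}(\tau,w,s)$. So (\ref{scale}) gives
\[
|H(\lambda\tau,w,\sqrt\lambda\,s)|\le C/\lambda\qquad\text{for }(\tau,w,s)\in A,
\]
with $C$ depending on the compact set $A$ but not on $\lambda$. Take for $A$ a small closed neighborhood of $(1,w_0,0)$. Cauchy's estimates show that for each fixed $s$ and each $k\ge0$,
\begin{equation}\label{decay}
\partial_w^kH(\lambda,w_0,s)\to0\qquad\text{as }\lambda\to+\infty.
\end{equation}

Now suppose that $\partial_w^kH$ vanishes where $w=w_0$, as it does for $k=0$. By (\ref{pde}), the function $\partial_w^{k+1}H(\tau,w_0,s)$ does not depend on $\tau$. By (\ref{decay}), it equals $0$. Thus $H$ vanishes to infinite order where $w=w_0$. Because $U$ is connected, $H=0$.
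\end{proof}

Our first use of this lemma is an a priori estimate.

\begin{proposition}\label{P:apriori}
Suppose $\psi$ meets every disk. Then there are a constant $C$ and a compact set $K\subset\B$ such that
\[
\|h\|_\X\le C\bigl(\|g\|_\Y+\max_K|h|\bigr)
\]
whenever $h\in\X$, $g\in\Y$, and $h\equiv g$.
\end{proposition}

\begin{proof}
Otherwise there exist $h_j\equiv g_j$ with $\|h_j\|_\X=1$, with $\|g_j\|_\Y<1/j$, and with $|h_j|<1/j$ on $\{L\le1-1/j\}$. Choose $\delta_j\in(0,1]$ and $\zeta_j\in N$ such that
\[
\delta_j\bigl|h_j\bigl((1-\delta_j)\zeta_j\bigr)\bigr|>\tfrac12.
\]
Then $\delta_j<1/j$ for $j>2$. Choose orthonormal bases $e^{(j)}$ with $\zeta_j=\frac12(e^{(j)}_1+ie^{(j)}_2)$, and pass to a subsequence along which they converge. The first inequality in (\ref{scale}) shows that $\delta_j\,g_j\circ T_j\to0$ locally uniformly. Lemma~\ref{L:limit} now gives $\delta_j\,h_j\circ T_j(1,0,0)\to0$. This is a contradiction, because $T_j(1,0,0)=(1-\delta_j)\zeta_j$.
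\end{proof}

The estimate lets us pass from polynomial data to data with a pole. A second use of Lemma~\ref{L:limit} then produces the obstruction.

\begin{theorem}\label{T:disk}
Suppose $\psi$ is holomorphic on a neighborhood of $\overline{\B}$ and meets every disk.
\begin{itemize}
\item[(a)] The space $\X_0=\{h\in\X:h\equiv0\}$ is finite dimensional.
\item[(b)] If some $\psi_\zeta$ has at least two zeros in $\{|w|<1\}$, then there is a polynomial $p$ that cannot be written as
\[
p=h+\psi f
\]
with $h\in\X$ and $f$ holomorphic on $\B$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose $h_j$ is bounded in $\X$ and $h_j\equiv g_j$, where $\|g_j\|_\Y\to0$. A subsequence of $h_j$ converges locally uniformly to some $h\in\X_0$. Applying Proposition~\ref{P:apriori} to $h_j-h$ shows that this subsequence converges to $h$ in $\X$.

Taking $g_j=0$, we see that the closed unit ball of $\X_0$ is compact, which proves (a). We also see that there is a constant $C$ such that
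\begin{equation}\label{dist}
\operatorname{dist}_\X(h,\X_0)\le C\|g\|_\Y
\end{equation}
whenever $h\in\X$, $g\in\Y$, and $h\equiv g$. Indeed, otherwise we could find a sequence as above with $\operatorname{dist}_\X(h_j,\X_0)=1$ for all $j$.

To prove (b), suppose that every polynomial has a decomposition. Fix $\zeta\in N$ and a zero $w_0$ of $\psi_\zeta$ with $|w_0|<1$. We will show that $\psi_\zeta$ has only this one simple zero in the disk. Put
\[
p_j(x)=(2x\cdot\zeta-w_0)\sum_{k=0}^j(2x\cdot\bar\zeta)^k,\qquad
g(x)=\frac{2x\cdot\zeta-w_0}{1-2x\cdot\bar\zeta}.
\]
Both $|2x\cdot\zeta|$ and $|2x\cdot\bar\zeta|$ are at most $L(x)$. Hence $\|p_j\|_\Y\le2$, and $p_j\to g$ locally uniformly on $\B$. By (\ref{dist}) we can choose $h_j\equiv p_j$ with $h_j$ bounded in $\X$. A subsequence converges locally uniformly to some $h\in\X$ with $h\equiv g$.

Choose an orthonormal basis $e$ with $\zeta=\frac12(e_1+ie_2)$. For every $\delta$ we have
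\[
\delta\,g\circ T_{e,\delta}(\tau,w,s)=\frac{w-w_0}{\tau}.
\]
Apply Lemma~\ref{L:limit} to the constant sequences $h$, $g$, and $e$, with any $\delta_j\to0$. Setting $\tau=1$ and $s=0$, we find that $(w-w_0)/\psi_\zeta(w)$ is holomorphic on $\{|w|<1\}$, as desired.
\end{proof}

By Hurwitz's theorem and the compactness of $N$, the hypotheses of Theorem~\ref{T:disk} persist under perturbations of $\psi$ that are uniformly small on $\overline{\B}$. The theorem can be moved to any center and radius by applying it to $x\mapsto\psi(x_0+Rx)$.

\section{The Dirichlet Problem on Algebraic Surfaces}\label{S:algebraic}

In this section we count zeros on the boundary disks of large Lie balls. We begin with homogeneous polynomials.

\begin{lemma}\label{L:count}
Let $P$ be a real form, and let $\zeta=\frac12(u+iv)\in N$. Suppose $P$ does not vanish identically on the plane spanned by $u$ and $v$. Factor $P$ on that plane into real linear forms and conjugate pairs of nonreal linear forms. Then each real factor gives a zero of $P_\zeta$ on $\{|w|=1\}$, and each conjugate pair gives exactly one zero in $\{|w|<1\}$.
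\end{lemma}

\begin{proof}
A linear factor $\ell$ contributes $\ell(\zeta)+w\,\ell(\bar\zeta)$ to $P_\zeta$. The points $\zeta+w\bar\zeta$ with $|w|=1$ are, up to complex scalars, exactly the nonzero real vectors of the plane. Hence $|\ell(\zeta)|=|\ell(\bar\zeta)|$ if and only if $\ell$ is a multiple of a real form. Conjugating the coefficients of $\ell$ interchanges these two moduli, and the lemma follows.
\end{proof}

Thus a real form meets every disk precisely when it has no totally real plane. The next theorem proves the conjecture of Chamberland and Siegel for polynomials with such leading forms, and it excludes entire decompositions as well.

\begin{theorem}\label{T:leading}
Let $\psi$ be a real polynomial of degree $d$ whose leading form has no totally real plane. Then the entire harmonic functions divisible by $\psi$ form a finite-dimensional space. If $d\ge3$, then some polynomial cannot be written as $h+\psi f$ with $h$ and $f$ entire and $h$ harmonic.
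\end{theorem}

\begin{proof}
After a translation we may assume that $\psi(0)\ne0$. Let $P$ be the leading form. As $R\to\infty$, the polynomials $R^{-d}\psi(Rx)$ converge to $P$ uniformly on $\overline{\B}$. Hence $\psi(Rx)$ meets every disk for all large $R$. The first assertion now follows from Theorem~\ref{T:disk}(a).

Suppose $d\ge3$. By Theorem~\ref{T:disk}(b), it suffices to find arbitrarily large $R$ for which $\psi(Rx)$ has two zeros on some disk. Fix $\zeta\in N$. If $P_\zeta$ has two zeros in $\{|w|<1\}$, then Hurwitz's theorem shows that every large $R$ works. Otherwise Lemma~\ref{L:count} shows that $P_\zeta$ has a zero $w_0$ with $|w_0|<1$ and, because $d\ge3$, a zero $w_*$ with $|w_*|=1$.

Consider the polynomial
\[
\Psi(t,w)=t^d\,\psi\bigl(t^{-1}(\zeta+w\bar\zeta)\bigr),
\]
which satisfies $\Psi(0,w)=P_\zeta(w)$. The polynomial $\Psi(\cdot,w_*)$ vanishes at $0$. It is not identically $0$, because its coefficient of $t^d$ is $\psi(0)$. Choose $w_j\to w_*$ with $|w_j|<1$ and $P_\zeta(w_j)\ne0$. By Hurwitz's theorem there are nonzero $t_j\to0$ with $\Psi(t_j,w_j)=0$. For large $j$, the polynomial $\Psi(t_j,\cdot)$ also has a zero near $w_0$, so it has at least two zeros in $\{|w|<1\}$.

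Finally, write $t_j^{-1}=R_je^{i\theta_j}$ and $\zeta_j=e^{i\theta_j}\zeta$. Then $\zeta_j\in N$ and
\[
t_j^{-1}(\zeta+w\bar\zeta)=R_j\bigl(\zeta_j+e^{2i\theta_j}w\,\bar\zeta_j\bigr).
\]
Thus $\psi(R_jx)$ has two zeros on the disk belonging to $\zeta_j$, and $R_j\to\infty$.
\end{proof}

To return to the Dirichlet problem, we need to know that vanishing on the boundary implies divisibility. We say that $\partial\Omega$ \textit{contains a piece of} $\{\psi=0\}$ if there is a real zero $x_0$ of $\psi$, with $\nabla\psi(x_0)\ne0$, such that all real zeros of $\psi$ near $x_0$ lie in $\partial\Omega$.

\begin{lemma}\label{L:divide}
Suppose $\psi$ is an irreducible real polynomial and $\partial\Omega$ contains a piece of $\{\psi=0\}$. Then every entire function that vanishes on $\partial\Omega$ is $\psi$ times an entire function.
\end{lemma}

\begin{proof}
If $\psi$ were reducible over $\C$, it would be a constant times a product of two conjugate polynomials, and $\nabla\psi$ would vanish at every real zero. Hence $\psi$ is irreducible over $\C$, and the nonsingular part of its complex zero set is connected and dense in that set. An entire function that vanishes on the real zeros near $x_0$ also vanishes on the complex zeros near $x_0$. It therefore vanishes on the whole complex zero set. Because $\psi$ has no repeated factor, the function is divisible by $\psi$.
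\end{proof}

\begin{theorem}\label{T:dirichlet}
Let $\psi$ be an irreducible real polynomial of degree at least $3$ whose leading form has no totally real plane. If $\Omega$ is a bounded domain and $\partial\Omega$ contains a piece of $\{\psi=0\}$, then $\Omega$ does not have property \textup{(E)}.
\end{theorem}

\begin{proof}
If (E) held, then by Lemma~\ref{L:divide} every polynomial would equal $h+\psi f$ with $h$ and $f$ entire and $h$ harmonic. This contradicts Theorem~\ref{T:leading}.
\end{proof}

Theorem~\ref{T:dirichlet} requires nothing of the rest of $\partial\Omega$. The polynomials that do have entire solutions form a proper subspace, so almost every polynomial of sufficiently high degree has none. We now combine our results.

\begin{theorem}\label{T:summary}
Suppose $\Omega$ is a bounded Lipschitz domain that has property \textup{(E)} and is not an ellipsoid. Then $\partial\Omega$ is a connected nonsingular real-analytic hypersurface.

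Suppose in addition that $\partial\Omega$ lies in the zero set of a nonzero polynomial, as is automatic under \textup{(KS)}. Then $\partial\Omega$ lies in the zero set of an irreducible real polynomial of degree at least $3$ whose leading form has a totally real plane.
\end{theorem}

\begin{proof}
Theorem~\ref{T:corner} shows that $\partial\Omega$ is a nonsingular real-analytic hypersurface. Let $\Gamma$ be a component of $\partial\Omega$ containing a point of $\overline\Omega$ farthest from the origin. Then $\Omega$ lies in the bounded domain enclosed by $\Gamma$. Suppose $y\in\partial\Omega\setminus\Gamma$. The entire solution with boundary function $-\|x-y\|^2$ is negative on $\Gamma$ and zero at $y$, which violates the maximum principle. Thus $\partial\Omega=\Gamma$.

Under (KS), subtracting from $\|x\|^2$ its polynomial solution gives a nonzero polynomial that vanishes on $\Gamma$. Whenever such polynomials exist, let $\psi$ be a real one of least degree. Because $\Gamma$ is a connected analytic manifold, $\psi$ is irreducible. By minimality, $\nabla\psi$ does not vanish identically on $\Gamma$. Hence $\Gamma$ contains a piece of $\{\psi=0\}$.

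The set $\{x\in\R^n:\psi(x)\ne0\}$ has a bounded component. If $\deg\psi\le2$, this forces the zero set of $\psi$ to be an ellipsoid, and then so is $\Gamma$. Hence $\deg\psi\ge3$, and Theorem~\ref{T:dirichlet} completes the proof.
\end{proof}

\section{Examples}\label{S:examples}

Our first example has a leading form that is irreducible and changes sign.

\begin{example}
Let $n\ge3$ and $k\ge1$. Let $P$ be an irreducible real form of degree $2k+2$ that is sufficiently close to
\[
P_0=(x_1^2+\dots+x_{n-1}^2-x_n^2)(x_1^2+\dots+x_n^2)^k.
\]
For small $\epsilon>0$, the component of $\{x\in\R^n:P(x)+\|x\|^2<\epsilon\}$ containing $0$ is bounded and does not have property \textup{(E)}.
\end{example}

Indeed, the first factor of $P_0$ vanishes identically on no plane, and the second has nonreal zeros on every plane. So $P_0$ meets every disk, and hence so does $P$. Thus Theorem~\ref{T:dirichlet} applies. It does not contain the polynomial result of \cite{R1}, because a nonnegative form such as $x_1^4$ can have totally real planes.

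Theorem~\ref{T:disk} can also succeed when every plane is totally real. Suppose $a\in\R^n$ and $\zeta=\frac12(u+iv)\in N$. The function $1-a\cdot(\zeta+w\bar\zeta)$ has a zero in $\{|w|<1\}$ exactly when $|1-a\cdot\zeta|<|a\cdot\zeta|$, that is, when $a\cdot u>1$.

\begin{example}
Suppose the polytope $\{x\in\R^n:a_j\cdot x\le1\text{ for }j=1,\dots,d\}$ lies in the open unit ball. Let $\psi$ be an irreducible real polynomial, of any degree, that is sufficiently close to $\prod_j(1-a_j\cdot x)$ on $\overline{\B}$. Then no bounded domain whose boundary contains a piece of $\{\psi=0\}$ has property \textup{(E)}.
\end{example}

To see this, note that the open caps $\{u:a_j\cdot u>1\}$ cover the unit sphere. The sphere is connected and no cap is the whole sphere, so two of the caps overlap. Thus the product, and hence $\psi$, satisfies the hypotheses of Theorem~\ref{T:disk}(b). Now use Lemma~\ref{L:divide}.

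The same computation shows that in Theorem~\ref{T:disk} we cannot drop the requirement that every disk be met. The polynomial $(1-2x_n)^2$ has two zeros on some disks. Yet every polynomial has a Fischer decomposition with respect to it, obtained by solving a Cauchy problem on the hyperplane $\{x_n=\frac12\}$.

We conclude by measuring how often Theorem~\ref{T:dirichlet} applies. Consider Kostlan's rotation-invariant random form
\[
P(x)=\sum_{|\alpha|=d}\Bigl(\frac{d!}{\alpha_1!\cdots\alpha_n!}\Bigr)^{1/2}\xi_\alpha x^\alpha,
\]
where the $\xi_\alpha$ are independent standard real Gaussian variables. For $d\ge3$, almost every $P$ divides no nonzero harmonic polynomial, and this already rules out (KS) by an argument in \cite{R2}. That argument says nothing about (E).

\begin{proposition}\label{P:random}
For fixed $n$, the probability that $P$ has a totally real plane tends to $0$ as $d\to\infty$.
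\end{proposition}

\begin{proof}
The expected value of $\|\xi\|^2$ is at most $(d+1)^{n-1}$, so we may restrict attention to the event $\|\xi\|\le d^n$. On this event the Cauchy--Schwarz inequality gives $|P(x)|\le d^n\|x\|^d$ on $\C^n$ and $\|\nabla P\|\le d^{n+1}$ on the real unit ball.

Suppose the orthonormal pair $u,v$ spans a totally real plane. Put $\zeta=\frac12(u+iv)$ and $x(\theta)=u\cos\theta+v\sin\theta$. There are real numbers $\theta_j$ such that
\[
|P(x(\theta))|=|P(\zeta)|\,e^{dZ(\theta)},\qquad
Z(\theta)=\frac1d\sum_{j=1}^d\log|2\sin(\theta-\theta_j)|.
\]
With respect to normalized measure on the circle, $Z$ has mean $0$ and its $L^2$-norm is bounded by an absolute constant. By the one-sided Chebyshev inequality, $Z\le\frac14\log2$ on a set of measure at least an absolute constant $c>0$. Because $|P(\zeta)|\le d^n2^{-d/2}$, we have $|P(x(\theta))|\le d^n2^{-d/4}$ on that set.

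Fix a $2^{-d/4}$-dense set of $O(2^{(2n-3)d/4})$ orthonormal pairs, and put $\epsilon=3d^{n+1}2^{-d/4}$. By the gradient bound, for some pair in this set the measure of
\[
S=\{\theta:|P(x(\theta))|\le\epsilon\}
\]
is at least $c$. We claim that for each fixed pair this happens with probability $O(\epsilon^{2n})$.

Call a $2n$-tuple of angles \textit{separated} if its entries differ pairwise by at least $\beta$ modulo $\pi$. Choose $\beta>0$ so small that the other tuples have measure less than $c^{2n}/2$. The covariance of $P(x(\theta))$ and $P(x(\theta'))$ is $\cos^d(\theta-\theta')$. So for separated tuples the covariance matrix tends uniformly to the identity, and a given separated tuple lies in $S^{2n}$ with probability $O(\epsilon^{2n})$. If $S$ has measure at least $c$, then the separated tuples in $S^{2n}$ have measure at least $c^{2n}/2$. The claim follows from Fubini's theorem and Markov's inequality.

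Summing over the pairs gives the bound $O(d^{2n(n+1)}2^{-3d/4})$, which tends to $0$.
\end{proof}

In contrast, the same near-independence shows that the probability that $P$ is definite tends to $0$.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

Here we prove the estimates for $\X$ that were used in Section~\ref{S:disk}. We start with a weighted version of a classical reproducing formula. Let $\mu$ be the $O(n)$-invariant probability measure on $N$. By uniqueness, $\mu$ is also invariant under $\eta\mapsto e^{i\theta}\eta$.

\begin{lemma}\label{L:kernel}
There is a holomorphic function $\Phi$ on the unit disk, with $|\Phi(t)|\le C|1-t|^{-n-1}$, such that
\[
h(x)=\int_0^1\!\!\int_N(1-r)\,h(r\eta)\,\Phi(2r\,x\cdot\bar\eta)\,d\mu(\eta)\,dr
\]
for all $h\in\X$ and $x\in\B$.
\end{lemma}

\begin{proof}
Let $\mathcal H_k$ be the space of harmonic polynomials homogeneous of degree $k$, and let $d_k$ be its dimension. The polynomial $x\mapsto(2x\cdot\bar\eta)^k$ lies in $\mathcal H_k$ and equals $1$ at $\eta$. Thus
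\[
h\mapsto\int_Nh(\eta)(2x\cdot\bar\eta)^k\,d\mu(\eta)
\]
is an operator on $\mathcal H_k$ with trace $1$. It commutes with $O(n)$, which acts irreducibly on $\mathcal H_k$, so it is multiplication by $1/d_k$. The same integral is $0$ if $h$ is homogeneous of a different degree, by invariance under $\eta\mapsto e^{i\theta}\eta$.

Put $\Phi(t)=\sum_k(2k+1)(2k+2)d_kt^k$. Because $\sum_kd_kt^k=(1+t)/(1-t)^{n-1}$, the function $\Phi$ satisfies the stated bound. Now expand $h$ in homogeneous polynomials and use $\int_0^1(1-r)r^{2k}\,dr=1/\bigl((2k+1)(2k+2)\bigr)$.
\end{proof}

Next we need coordinates on $N$. Fix an orthonormal basis $e$ and let $\zeta=\frac12(e_1+ie_2)$. Write $\eta\in N$ as $a\zeta+b\bar\zeta+c$, with $c$ in the complex span of $e_3,\dots,e_n$, and put $\sigma=1-|a|$. The equations of $N$ become
\[
ab+c\cdot c=0,\qquad|a|^2+|b|^2+2\|c\|^2=1.
\]
The first gives $|ab|\le\|c\|^2$, and then the second gives
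\begin{equation}\label{abc}
|b|\le\sigma,\qquad\|c\|^2\le\sigma.
\end{equation}
Near $\zeta$, the pair $(\arg a,c)\in\R\times\C^{n-2}$ is a smooth coordinate system on $N$. Hence (\ref{abc}) implies that $\mu\{|1-a|\le\epsilon\}\le C\epsilon^{n-1}$ for all $\epsilon>0$. Summing over dyadic shells, we obtain
\begin{equation}\label{shell}
\int_N\frac{d\mu(\eta)}{(\epsilon+|1-a|)^{n+1}}\le\frac C{\epsilon^2}.
\end{equation}

\begin{proposition}\label{P:bound}
The following hold for all $h\in\X$.
\begin{itemize}
\item[(a)] If $x\in\B$, then $|h(x)|\le C\|h\|_\X\bigl(1-L(x)\bigr)^{-n-1}$.
\item[(b)] For each compact $A\subset U$ there is a constant $C_A$, independent of $h$ and $e$, such that \textup{(\ref{scale})} holds whenever $\delta<1/C_A$ and $x\in T_{e,\delta}(A)$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) is immediate from Lemma~\ref{L:kernel}.

For (b), let $x=T_{e,\delta}(\tau,w,s)$ with $(\tau,w,s)\in A$, and put $t=2x\cdot\bar\eta$. By (\ref{abc}),
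\[
|t-(1-\delta\tau)\bar a|\le|w|\sigma+2\|s\|\sqrt{\delta\sigma}
\le\frac{1+|w|}2\,\sigma+\frac{2\|s\|^2}{1-|w|}\,\delta.
\]
Choose $\gamma>0$ such that on $A$ we have
\[
\frac{1+|w|}2\le1-2\gamma,\qquad\re\tau-\frac{2\|s\|^2}{1-|w|}\ge2\gamma.
\]
Because $|1-\delta\tau|\le1-\delta\re\tau+\delta^2|\tau|^2/2$, it follows that for all small $\delta$,
\[
|t|\le1-2\gamma(\sigma+\delta)+\sigma\delta\re\tau+\delta^2|\tau|^2/2\le1-\gamma(\sigma+\delta).
\]
This holds for every $\eta\in N$, so $1-L(x)\ge\gamma\delta$.

We also have $|t-\bar a|\le C(\sigma+\delta)\le C|1-t|$, and hence $\delta+|1-a|\le C|1-t|$. For $0\le r\le1$ we have $1-r\le|1-rt|$ and $|1-t|\le2|1-rt|$. Therefore
\[
\delta+(1-r)+|1-a|\le C|1-rt|.
\]
Lemma~\ref{L:kernel} and (\ref{shell}) now give
\[
|h(x)|\le C\|h\|_\X\int_0^1\frac{dr}{(\delta+1-r)^2}\le\frac{C\|h\|_\X}{\delta}.
\]
The constants do not depend on $e$, because $N$ and $\mu$ are invariant under $O(n)$.
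\end{proof}

\end{document}
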